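\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Ql}{\overline{\QQ}_\ell}
\newcommand{\G}{\Gamma}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\PGL}{\mathrm{PGL}}
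\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\newcommand{\SM}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the hypergeometric formula for traces of Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke operators, arithmetic triangle groups, hypergeometric character sums, Shimura reciprocity}
\subjclass{11F11, 11F80, 11G18, 11T24}

\begin{abstract}
Hoffman, Li, Long and Tu expressed the traces of Hecke operators for five arithmetic triangle groups, one of them cocompact, through hypergeometric character sums. We give a short proof of their theorem, including the terms at the cusps and elliptic points. The main step shows that the trace function of a sheaf with hypergeometric local monodromy is its value at $0$ times the sum of Beukers, Cohen and Mellit. The argument treats the five groups together and needs no Clausen formula and no machine computation.
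\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper gives a new proof of the formula of Hoffman, Li, Long and Tu \cite{HLLT} for the traces of Hecke operators attached to certain arithmetic triangle groups.

The first formulas relating Hecke traces to hypergeometric character sums concern congruence subgroups of $\mathrm{SL}_2(\ZZ)$ of small level. They are due to Ahlgren and Ono \cite{AO}, Ahlgren \cite{Ahlgren}, Frechette, Ono and Papanikolas \cite{FOP}, Fuselier \cite{Fuselier} and Lennon \cite{Lennon}, among others. Like Ihara \cite{Ihara}, these authors match the class numbers in the Eichler--Selberg formula with counts of elliptic curves.

The method of \cite{HLLT}, surveyed in \cite{HT2}, is cohomological and also reaches a Shimura curve. For the groups $\G$ in question, the canonical model $X_\G$ is a projective line over $\QQ$ carrying $\ell$-adic sheaves $V^k(\G)_\ell$. By the work of Deligne \cite{Deligne-mf} and Ohta \cite{Ohta}, for almost all primes $p$,
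\begin{equation}\label{eq:ES}
-\Tr(T_p\mid S_{k+2}(\G))=\sum_{t\in X_\G(\FF_p)}\tau_k(t),\qquad
\tau_k(t):=\Tr\bigl(\Frob_t\mid (V^k(\G)_\ell)_{\bar t}\bigr).
\end{equation}
The main theorem of \cite{HLLT} evaluates every term $\tau_k(t)$. Its proof uses rigidity to identify $V^2(\G)_\ell$ with a twisted hypergeometric sheaf, up to an unknown Galois character. We keep this idea, and replace the rest of the proof in two ways.
\begin{itemize}
\item[1.] In \cite{HLLT} the unknown character is found from a determinant, which is computed with the finite field Clausen formula and \texttt{Magma} calculations for each group. We read it off from the stalk at $t=0$. Proposition \ref{prop:key} is a finite field version of a familiar fact: a solution of the hypergeometric equation that is holomorphic at $0$ equals its value at $0$ times the hypergeometric series. The proposition also holds at $t=1$, and so accounts for the elliptic point of order $2$.
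\item[2.] In \cite{HLLT} the stalks are studied through abelian surfaces with quaternionic multiplication, using Clifford theory at general points and explicit CM surfaces at the elliptic points. We work with the adjoint group. All the sheaves of even weight then come from one homomorphism to $\PGL_2$, and one application of Shimura's reciprocity law covers all the elliptic points.
\end{itemize}
Besides the standard \'etale cohomology of curves, we use the defining properties of canonical models and two results of Katz, stated in Theorem \ref{thm:Katz}. No result of \cite{HLLT} is used.

\subsection{Main results}
Let $\G=(2,e_\infty,e_0)$ be one of the five triangle groups in the table below; they are described in \S\ref{ss:groups}. The three vertices of $X_\G$ are rational. Let $t$ be the coordinate on $X_\G$ with values $1,\infty,0$ at the vertices of orders $2,e_\infty,e_0$. For $(2,\infty,\infty)$ either cusp may be placed at $0$. With $1/\infty=0$, define the datum $HD(\G)=(\alpha,\beta)$ by
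\[
\alpha=\Bigl\{\frac12,\ \frac12-\frac1{e_\infty},\ \frac12+\frac1{e_\infty}\Bigr\},\qquad
\beta=\Bigl\{1,\ 1-\frac1{e_0},\ 1+\frac1{e_0}\Bigr\},
\]
and let $H_p(HD(\G);t)$ be the sum of Beukers, Cohen and Mellit, recalled in \eqref{eq:BCM}. An elliptic point $z$ has an order $N_z$ and a CM field $K_z=\QQ(\sqrt{d_z})$. The last row lists $d_z$ for the elliptic points in the order in which they appear in the symbol for $\G$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
\G&(2,\infty,\infty)&(2,3,\infty)&(2,4,\infty)&(2,6,\infty)&(2,4,6)\\\hline
\alpha&\{\frac12,\frac12,\frac12\}&\{\frac12,\frac16,\frac56\}&\{\frac12,\frac14,\frac34\}&\{\frac12,\frac13,\frac23\}&\{\frac12,\frac14,\frac34\}\\\hline
\beta&\{1,1,1\}&\{1,1,1\}&\{1,1,1\}&\{1,1,1\}&\{1,\frac56,\frac76\}\\\hline
d_z&-4&-4,\,-3&-8,\,-4&-3,\,-3&-24,\,-4,\,-3\\\hline
\end{array}
\]
Define polynomials $F_m(S,T)$ by $F_0=1$, $F_1=S$ and $F_{m+1}=(S-T)F_m-T^2F_{m-1}$. Put
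\[
c_\G(p)=\leg{-3}p\quad\text{if }\G=(2,4,6),\qquad c_\G(p)=1\quad\text{otherwise}.
\]

\begin{theorem}[{\cite[Theorem 1]{HLLT}}]\label{thm:main}
Fix $\G$ as above and a prime $\ell$. For all but finitely many primes $p$, the following hold for every even $k\ge2$.
\begin{enumerate}
\item If $t\in\FF_p\setminus\{0,1\}$, then
\[
\tau_k(t)=F_{k/2}(a_\G(t,p),p),\qquad\text{where }a_\G(t,p)=c_\G(p)\leg{1-t}H_p(HD(\G);t).
\]
\item If $z$ is a cusp, then $\tau_k(z)=1$.
\item If $z$ is an elliptic point, then
\begin{equation}\label{eq:elliptic}
\tau_k(z)=\begin{cases}
(-p)^{k/2}&\text{for $p$ inert in }K_z,\\[2pt]
\displaystyle p^{k/2}\sum_{|i|\le k/(2N_z)}(\alpha_{z,p}^2/p)^{iN_z}&\text{for $p$ split in }K_z.
\end{cases}
\end{equation}
For $N_z>2$, the number $\alpha_{z,p}$ is any generator of any prime of $K_z$ above $p$. For $N_z=2$, the number $\alpha_{z,p}^2$ is either root of $T^2-c_\G(p)H_p(HD(\G);1)\,T+p^2$.
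\end{enumerate}
\end{theorem}

\begin{remark}
The argument of $H_p$ is written $1/\lambda$ in \cite{HLLT}, so $t=1/\lambda$. The values $0$ and $\infty$ assigned there to $\lambda$ at the vertices must be read as values of $1/\lambda$; the same applies to Theorem \ref{thm:odd} below. This does not change the sum \eqref{eq:ES}, since inversion permutes $\FF_p\setminus\{0,1\}$, but it matters for the individual terms. For $(2,3,\infty)$ we have $t=1728/j$ and $\tau_2(t)=a_p(E_j)^2-p$. If part (1) also held with $1/t$ on the right, the curves with $j=8000$ and $j=1728^2/8000$ would have almost the same supersingular primes, although only the first has CM.
\end{remark}

As an illustration, take $\G=(2,4,6)$, $k=6$ and $p=5$. At $t=1,2,3,4$ the values of $5H_5(HD(\G);t)$ are $2,-1,-4,-2$. The formulas give $91,1,127$ at $t=2,3,4$, and $-105,125,-125$ at the points of orders $2,4,6$. The total is $114$. This agrees with the Jacquet--Langlands correspondence, as the newform of weight $8$ and level $6$ has $a_5=-114$.

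The same method gives the companion result for $\G_1(3)$ and $\G_1(4)$, where odd weights occur. Here $t$ is the parameter of the universal elliptic curve $E_t$:
\begin{equation}\label{eq:Et}
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\G_1(3):&y^2+xy+\frac t{27}y=x^3,&HD(\G)=(\{\frac13,\frac23\},\{1,1\}),\\
\G_1(4):&y^2+xy+\frac t{16}y=x^3+\frac t{16}x^2,\quad&HD(\G)=(\{\frac12,\frac12\},\{1,1\}).
\end{array}
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{HLLT}}]\label{thm:odd}
Let $\G=\G_1(L)$ with $L\in\{3,4\}$, let $k\ge1$ and let $p\nmid6\ell$. Then $\tau_k(0)=1$, $\tau_k(1)=\leg{-L}^k$, and
\[
\tau_k(t)=\sum_{0\le i\le k/2}(-1)^i\binom{k-i}{i}p^iH_p(HD(\G);t)^{k-2i}\qquad(t\in\FF_p\setminus\{0,1\}).
\]
For $L=4$ we have $\tau_k(\infty)=(1+(-1)^k)/2$. For $L=3$ and $p\equiv-1\pmod 3$, the term $\tau_k(\infty)$ is $0$ for odd $k$ and $(-p)^{k/2}$ for even $k$. For $L=3$ and $p\equiv1\pmod3$,
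\[
\tau_k(\infty)=(-1)^k\sum_{\substack{0\le i\le k\\ 2i\equiv k\ (3)}}p^iJ(\chi,\chi)^{k-2i},
\]
where $J(\chi,\chi)$ is the Jacobi sum of a cubic character $\chi$ of $\FF_p^\times$. The trace of $T_p$ on $S_{k+2}(\G)$ vanishes if $k$ is odd and $p\equiv-1\pmod L$.
\end{theorem}

The paper is organized as follows. In \S\ref{S:auto} we describe the sheaves through $\PGL_2$. In \S\ref{S:hyp} we prove Proposition \ref{prop:key}, which gives Theorem \ref{thm:main}(1) with $\tau_2(0)$ in place of $c_\G(p)$. In \S\ref{S:sing} we compute the terms at the vertices, among them $\tau_2(0)$, and finish the proof of Theorem \ref{thm:main}. Theorem \ref{thm:odd} is deduced in \S\ref{S:further}.

Throughout, Frobenius elements are geometric, sheaves have coefficients in $\Ql\cong\CC$, and $G_K$ is the absolute Galois group of $K$. Over any base we write $X^\circ=\PP^1\setminus\{0,1,\infty\}$ and $\iota:X^\circ\hookrightarrow\PP^1$.

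\section{Automorphic sheaves}\label{S:auto}

\subsection{The groups}\label{ss:groups}
Each $\G$ comes from an order $O$ in a quaternion algebra $B$ over $\QQ$. It is the subgroup of $B^\times/\QQ^\times$ generated by the norm one units of $O$ and some Atkin--Lehner elements.

In the noncompact cases $B=M_2(\QQ)$, and the norm one units form $\G_0(n)$. The group $(2,\infty,\infty)$ is the image of $\G_0(2)$. The groups $(2,3,\infty)$, $(2,4,\infty)$, $(2,6,\infty)$ are the images of $\langle\G_0(n),w_n\rangle$ for $n=1,2,3$, where $w_n=\SM0{-1}n0$. For $(2,4,6)$, the algebra $B$ has generators $I,J$ with $I^2=-1$, $J^2=3$, $IJ=-JI$, the order $O$ is spanned by $1,I,J,(1+I+J+IJ)/2$, and all Atkin--Lehner elements are included (see \cite{Elkies} for this group).

We use the same letter $z$ for an elliptic point and for a lift to the upper half plane $\fH$. The standard generators $b_z\in O$ of the stabilizers $\G_z$ are as follows.
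\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}\hline
\G&b_z&N_z&\ZZ[b_z]\\\hline
\G_0(2)&\SM1{-1}2{-1}&2&\ZZ[i]\\\hline
\langle\G_0(n),w_n\rangle&w_n&2&\ZZ[\sqrt{-n}]\\
n=1,2,3&\SM n{-1}n0&3,\ 4,\ 6&\ZZ[\zeta_6],\ \ZZ[i],\ \ZZ[\zeta_6]\\\hline
&3I+IJ&2&\ZZ[\sqrt{-6}]\\
(2,4,6)&1+I&4&\ZZ[i]\\
&(3+3I+J+IJ)/2&6&\ZZ[\zeta_6]\\\hline
\end{array}
\]
Thus $K_z=\QQ(b_z)\subset B$, and the stabilizer of $z$ in $B^\times$ is $K_z^\times$. The ring $\ZZ[b_z]\subset O$ is maximal at every odd prime. For $N_z>2$ it is the ring of integers of $K_z$ and is a principal ideal domain.

\subsection{The $\ell$-adic sheaves}\label{ss:sheaves}
Let $G=B^\times/\Gm$. Let $U\subset G(\Af)$ be the compact open subgroup generated by the images of $\widehat O^\times$ and of the Atkin--Lehner elements in $\G$. Then $G(\QQ)_+\cap U=\G$, and $G(\Af)=G(\QQ)_+U$ by strong approximation. The canonical models for $G$ of all levels form a tower over $\QQ$. Its limit $Y$ has complex points
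\[
Y(\CC)=G(\QQ)\backslash\bigl(\fH^\pm\times G(\Af)\bigr)=\G\backslash(\fH\times U),
\]
which we write $[z,g]$. The right action of $U$ on $Y$ is defined over $\QQ$, and the quotient is $X_\G$ without its cusps. Over $X^\circ$ the action is free, so we obtain homomorphisms
\[
\rho:\pi_1(X^\circ_\QQ)\to U,\qquad \rho_\ell:\pi_1(X^\circ_\QQ)\to G(\QQ_\ell)\subset\PGL_2(\Ql),
\]
the second being the $\ell$-component of the first. Up to conjugacy, $\rho$ sends a small loop around a vertex to a generator of its stabilizer in $\G$.

For even $k$ let $R_k=\Sym^k\otimes\det^{-k/2}$, a representation of $\PGL_2$. Then
\begin{equation}\label{eq:Vk}
V^k(\G)_\ell=\iota_*(R_k\circ\rho_\ell)(-k/2).
\end{equation}
This only rewrites the definition. At a neat level, the sheaf of \cite{Deligne-mf,Ohta} is the one that the $\ell$-adic tower attaches to the representation $\Sym^k=R_k\otimes\nrd^{k/2}$ of $B^\times$, and the reduced norm gives $\Ql(-1)$. One descends to $X^\circ$ by taking invariants and then applies $\iota_*$. In this descent an Atkin--Lehner element $w$ acts as $w/\sqrt{\nrd w}$, that is, through $R_k(w)$.

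We use one further property of $Y$, namely the one that defines a canonical model (see \cite{Shimura}, \cite[3.13]{Deligne-Sh} or \cite[Definition 12.8]{Milne}).

\medskip
\noindent\textbf{Reciprocity law.} \emph{For one of the two embeddings $K_z\subset\CC$, the following holds. If $\sigma\in G_{K_z}$ acts on $K_z^{\rm ab}$ as the Artin symbol of a finite id\`ele $s$ of $K_z$, then}
\begin{equation}\label{eq:rec}
\sigma[z,1]=[z,s].
\end{equation}
We let uniformizers correspond to geometric Frobenius elements. The other convention merely exchanges the two embeddings, because $\bar s=s^{-1}$ in $G(\Af)$.

\subsection{Reduction modulo $p$}\label{ss:reduction}
The sheaves have integral models, as \eqref{eq:ES} presupposes: there is a multiple $\Delta$ of $6\ell$ such that $\rho_\ell$ factors through $\pi_1(X^\circ_{\ZZ[1/\Delta]})$. (Spread out a neat finite cover of $X^\circ$ together with its universal abelian scheme.) We prove Theorem \ref{thm:main} for all $p\nmid\Delta$.

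We recall the standard consequences of Abhyankar's lemma for a lisse sheaf $\cE$ on $X^\circ_{\ZZ[1/\Delta]}$; see \cite[XIII]{SGA1} and \cite[4.7.1]{Katz-SE}. The sheaf is tame along $0,1,\infty$, and its local monodromy along each of these sections has the same Jordan form on all fibers. Moreover $\iota_*\cE$ commutes with base change and is lisse along each section. Hence, for a vertex $z$, we may compute $\tau_k(z)$ either on the curve over $\FF_p$, or as the trace of $\Frob_p\in G_\QQ$ on the stalk in characteristic $0$.

\subsection{Traces in $\PGL_2$}
For $f\in\PGL_2(\Ql)$ let $\theta(f)$ be the ratio of the two eigenvalues of a lift of $f$. It is defined up to inversion, and the eigenvalues of $R_k(f)$ are $\theta(f)^i$ for $|i|\le k/2$.

\begin{lemma}\label{lem:PGL2}
Let $f\in\PGL_2(\Ql)$ and let $k\ge2$ be even.
\begin{enumerate}
\item We have $p^{k/2}\Tr R_k(f)=F_{k/2}(p\Tr R_2(f),p)$.
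\item Let $C\subset\PGL_2(\Ql)$ be cyclic of order $N\ge2$, and let $\TT$ be the maximal torus containing $C$. If $f$ normalizes $C$, then
\[
\Tr(f\mid R_k^C)=\begin{cases}\sum_{|i|\le k/(2N)}\theta(f)^{iN}&\text{if }f\in\TT,\\(-1)^{k/2}&\text{if }f\notin\TT.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\Tr R_2\Tr R_k=\Tr R_{k+2}+\Tr R_k+\Tr R_{k-2}$ gives the recursion defining $F_m$, which proves (1). For (2), diagonalize $C$ in a basis $v_1,v_2$. Then $R_k^C$ is spanned by the monomials $v_1^{k/2+iN}v_2^{k/2-iN}$. Since $f$ permutes the two fixed points of $C$ on the projective line, it is diagonal or antidiagonal. The diagonal case is clear. An antidiagonal $f$ exchanges the lines with indices $i$ and $-i$, and $R_k(f)$ multiplies $(v_1v_2)^{k/2}$ by $(-1)^{k/2}$.
\end{proof}

\section{Hypergeometric character sums}\label{S:hyp}

In \S\S\ref{ss:BCM}--\ref{ss:key}, $\alpha$ and $\beta$ are disjoint multisets of $n\ge2$ elements of $\QQ/\ZZ$, with $0\in\beta$. We assume that both are defined over $\QQ$, meaning that $\prod_{a\in\alpha}(X-e^{2\pi ia})$ and $\prod_{b\in\beta}(X-e^{2\pi ib})$ lie in $\ZZ[X]$. In particular $\alpha=-\alpha$ and $\beta=-\beta$. The prime $p\ne\ell$ is odd and divides no denominator.

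\subsection{The sums of Beukers, Cohen and Mellit}\label{ss:BCM}
Fix a nontrivial additive character $\psi$ of $\FF_p$ and an injective character $\omega$ of $\overline\FF_p^\times$. Put $g(m)=\sum_{x\in\FF_p^\times}\psi(x)\omega(x)^m$. Let $C_d=\frac1d\ZZ/\ZZ$. There are positive integers $p_1,\dots,p_r,q_1,\dots,q_{r'}$ prime to $p$, with $p_i\ne q_j$, and a multiset $D=-D$, such that
\begin{equation}\label{eq:D}
\alpha\sqcup D=\bigsqcup_iC_{p_i},\qquad\beta\sqcup D=\bigsqcup_jC_{q_j}.
\end{equation}
Let $\mu(m)$ be the multiplicity of $m/(p-1)$ in $D$, and put $M=\prod p_i^{p_i}/\prod q_j^{q_j}$ and $\epsilon=(-1)^{\sum q_j}$. The definition in \cite[\S1]{BCM} is, for $t\in\FF_p^\times$,
\begin{equation}\label{eq:BCM}
H_p(\alpha,\beta;t)=\frac{(-1)^{r+r'}}{1-p}\sum_{m=0}^{p-2}p^{\mu(m)-\mu(0)}\prod_ig(p_im)\prod_jg(-q_jm)\;\omega(\epsilon M^{-1}t)^m.
\end{equation}
Summing over $t$ leaves only the term $m=0$. Since $g(0)=-1$, we get
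\begin{equation}\label{eq:mean}
\sum_{t\in\FF_p^\times}H_p(\alpha,\beta;t)=-1.
\end{equation}

\subsection{Hypergeometric sheaves over $\FF_p$}

\begin{defn}
A lisse sheaf of rank $n$ on $X^\circ$ has \emph{type $(\alpha,\beta)$} if it is tame and generators of the tame inertia groups act as follows. At $0$ the eigenvalues are $e^{2\pi ib}$ for $b\in\beta$, and at $\infty$ they are $e^{2\pi ia}$ for $a\in\alpha$, in both cases with one Jordan block for each distinct eigenvalue. At $1$ the generator acts as a pseudoreflection (it differs from the identity by a map of rank one) with determinant $e^{2\pi i(\sum a-\sum b)}=\pm1$.
\end{defn}

Let $S$ be a finite multiset in $\QQ/\ZZ$ with denominators prime to $p$. On $\Gm^S$ over $\overline\FF_p$, put $\cL_S=\boxtimes_{a\in S}(\cL_\psi\otimes\cL_a)$. Here $\cL_\psi$ is the Artin--Schreier sheaf, and $\cL_a$ is the Kummer sheaf of the character $\omega^{(q-1)a}$ of $\FF_q^\times$, for any power $q$ of $p$ with $(q-1)a=0$. Let $\Nm:\Gm^S\to\Gm$ be the product of the coordinates.

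\begin{theorem}[Katz]\label{thm:Katz}
The following hold over $\overline\FF_p$.
\begin{enumerate}
\item \cite[\S4.1 and 5.6.2]{Katz-GKM} For $p\nmid d$, the complex $R\Nm_!\cL_{C_d}$ is concentrated in degree $d-1$. There it is an irreducible lisse sheaf, isomorphic to the direct image of $\cL_{\psi(dx)}$ under $x\mapsto x^d$.
\item \cite[Theorem 8.4.2]{Katz-ESDE} Define $\nu:\Gm^\alpha\times\Gm^\beta\to\Gm$ by $\nu(x,y)=(-1)^n\Nm y/\Nm x$. Then $R\nu_!(\cL_\alpha\boxtimes\cL_\beta)$ is a single sheaf $\cH$ in degree $2n-1$. Its restriction to $X^\circ$ is irreducible of type $(\alpha,\beta)$, and $\cH$ is the direct image to $\Gm$ of this restriction.
\end{enumerate}
\end{theorem}

Part (2) takes Katz's form after the substitution $x\mapsto-x$, since $\alpha=-\alpha$. We need $\cH$ over $\FF_p$, even when the denominators do not divide $p-1$. For this we use \'etale algebras, following Katz \cite[\S8.8]{Katz-GKM} and Beukers \cite{Beukers}.

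Suppose $pS=S$, and split $S$ into orbits under multiplication by $p$. To an orbit of size $h$ through $a$, attach the field $\FF_{p^h}$ and its multiplicative character $\omega^{(p^h-1)a}$. Taking products gives an $\FF_p$-algebra $A_S$ and a character $\eta_S$ of $A_S^\times$. The torus $\operatorname{Res}_{A_S/\FF_p}\Gm$, its norm map, and the rank one sheaf with trace function $\psi(\Tr x)\eta_S(x)$ given by the Lang isogenies are $\FF_p$-forms of $\Gm^S$, $\Nm$ and $\cL_S$. Thus both complexes of Theorem \ref{thm:Katz} are defined over $\FF_p$.

We shall twice use the following form of Schur's lemma; compare \cite{HT1}.
\begin{itemize}
\item[$(*)$] If two lisse sheaves on $\Gm$ or $X^\circ$ over $\FF_p$ are geometrically irreducible and geometrically isomorphic, then one is the twist of the other by a character of $G_{\FF_p}$.
\end{itemize}
Indeed, the geometric homomorphisms between them form a line, on which $G_{\FF_p}$ acts.

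\begin{lemma}\label{lem:trace}
The trace function of $\cH$ on $\FF_p^\times$ is a constant multiple of $H_p(\alpha,\beta;t)$.
\end{lemma}

\begin{proof}
We run the computation of \cite[\S4]{BCM} backwards, with Gauss sums on algebras. Put
\[
g_S(m)=\sum_{x\in A_S^\times}\psi(\Tr x)\eta_S(x)\omega(\Nm x)^m,\qquad(S)_m=g_S(m)/g_S(0).
\]
The sum $g_S(m)$ is a product of Gauss sums, one for each orbit. So it is nonzero and multiplicative in $S$.

By Theorem \ref{thm:Katz}(1) and $(*)$, the functions $t\mapsto\sum_{\Nm x=t}\psi(\Tr x)\eta_{C_d}(x)$ and $t\mapsto\sum_{x\in\FF_p,\,x^d=t}\psi(dx)$ on $\FF_p^\times$ are proportional. Sum both against $\omega(t)^m$ and divide by the result for $m=0$. This gives
\begin{equation}\label{eq:HD}
(C_d)_m=-\omega(d)^{-dm}g(dm).
\end{equation}
Next, the Gauss sums of a character $\eta$ of $\FF_q^\times$ and of its inverse have product $\eta(-1)q$, except that the product is $1$ for trivial $\eta$. The character occurring in $g_D(m)$ for the orbit of $a$ is trivial exactly when $a=-m/(p-1)$, and that orbit has size one. As $D=-D$, it follows that
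\begin{equation}\label{eq:refl}
(D)_m(D)_{-m}=\omega(-1)^{m|D|}p^{\mu(0)-\mu(m)}.
\end{equation}
Substitute \eqref{eq:HD} into \eqref{eq:BCM}, and use \eqref{eq:D}, \eqref{eq:refl} and $\epsilon=(-1)^{n+|D|}$. We obtain
\begin{align*}
H_p(\alpha,\beta;t)&=\frac1{1-p}\sum_{m=0}^{p-2}(\alpha)_m(\beta)_{-m}\,\omega((-1)^nt)^m\\
&=\frac{-1}{g_\alpha(0)g_\beta(0)}\sum_{\nu(x,y)=t}\psi(\Tr x+\Tr y)\eta_\alpha(x)\eta_\beta(y),
\end{align*}
where $(x,y)\in A_\alpha^\times\times A_\beta^\times$. By the Lefschetz trace formula, the last sum is $-\Tr(\Frob_t\mid\cH_{\bar t})$.
\end{proof}

\subsection{Rigidity and the stalk at $0$}\label{ss:key}

\begin{prop}\label{prop:key}
Let $\cF$ be a sheaf of type $(\alpha,\beta)$ on $X^\circ_{\FF_p}$, and let $c$ be the eigenvalue of Frobenius on the line $(\iota_*\cF)_{\bar0}$. Then
\[
\Tr\bigl(\Frob_t\mid(\iota_*\cF)_{\bar t}\bigr)=c\,H_p(\alpha,\beta;t)\qquad\text{for all }t\in\FF_p^\times,\text{ including }t=1.
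\]
\end{prop}

\begin{proof}
For a tame lisse sheaf $\cE$ on $X^\circ$ over $\overline\FF_p$, the Euler--Poincar\'e formula reads
\begin{equation}\label{eq:EP}
\chi(\PP^1,\iota_*\cE)=-\operatorname{rank}\cE+\dim\cE^{I_0}+\dim\cE^{I_1}+\dim\cE^{I_\infty},
\end{equation}
where $I_x$ is the inertia group at $x$. The groups $H^0$ and $H^2$ of $\iota_*\cE$ are the invariants and the (twisted) coinvariants of the geometric fundamental group. We apply this twice.

First take $\cE=\mathcal{H}om(\cF,\cH|_{X^\circ})$, as in Katz's proof of rigidity \cite[Theorem 1.1.2]{Katz-RLS}. The two sheaves have the same local monodromies. Their centralizers have dimensions $n$, $(n-1)^2+1$ and $n$, so \eqref{eq:EP} gives $\chi=2$. Hence $H^0$ or $H^2$ is nonzero, and there is a nonzero geometric homomorphism between $\cF$ and $\cH|_{X^\circ}$ in one direction or the other. It is an isomorphism, because $\cH|_{X^\circ}$ is irreducible and the ranks agree. By $(*)$ and Theorem \ref{thm:Katz}(2), the restriction of $\iota_*\cF$ to $\Gm$ is a constant twist of $\cH$. By Lemma \ref{lem:trace}, its trace function on $\FF_p^\times$ is $c'H_p(\alpha,\beta;t)$ for some constant $c'$.

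Now take $\cE=\cF$. Since $0\in\beta$ and $0\notin\alpha$, formula \eqref{eq:EP} gives $\chi=-n+1+(n-1)+0=0$. The groups $H^0$ and $H^2$ vanish because $\cF$ is geometrically irreducible of rank at least $2$. So $H^1$ vanishes too, and the traces of $\iota_*\cF$ over $\PP^1(\FF_p)$ sum to zero. The stalk at $\infty$ is zero, so by \eqref{eq:mean},
\[
0=c+c'\sum_{t\in\FF_p^\times}H_p(\alpha,\beta;t)=c-c'.\qedhere
\]
\end{proof}

\subsection{Contributions from the generic points}\label{ss:generic}
Return to $\G=(2,e_\infty,e_0)$ and $p\nmid\Delta$. Let $\cL$ be the Kummer sheaf with trace function $\leg{1-t}$. Its local monodromy is $-1$ at $1$ and at $\infty$. At $0$ it is unramified, with trivial Frobenius. On $X^\circ_{\FF_p}$ put
\[
\cF_\G=V^2(\G)_\ell\otimes\cL.
\]
By \eqref{eq:Vk} and \S\ref{ss:reduction}, the local monodromy of $V^2(\G)_\ell$ is a single unipotent block at a cusp. At a vertex of finite order $e$ it is semisimple with eigenvalues $1,e^{\pm2\pi i/e}$. So the monodromy of $\cF_\G$ at $1$ is the reflection $\operatorname{diag}(-1,1,1)$, and its monodromies at $0$ and $\infty$ are those prescribed by $\beta$ and $\alpha$. Thus $\cF_\G$ has type $HD(\G)$, and Proposition \ref{prop:key} gives
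\begin{equation}\label{eq:FG}
\Tr\bigl(\Frob_t\mid(\iota_*\cF_\G)_{\bar t}\bigr)=\tau_2(0)\,H_p(HD(\G);t)\qquad(t\in\FF_p^\times).
\end{equation}
For $t\ne1$ the left side is $\leg{1-t}\tau_2(t)$. With \eqref{eq:Vk} and Lemma \ref{lem:PGL2}(1), we conclude that
\begin{equation}\label{eq:generic}
\tau_k(t)=F_{k/2}\left(\tau_2(0)\leg{1-t}H_p(HD(\G);t),\ p\right)\qquad(t\in\FF_p\setminus\{0,1\}).
\end{equation}

\section{Contributions from the singular fibers}\label{S:sing}

\subsection{The Galois action at elliptic points}
Let $z$ be an elliptic point, with a local parameter $x$ over $\QQ$. Let $\Omega$ be an algebraic closure of $\QQ((x))$. The decomposition group $D_z=\operatorname{Gal}(\Omega/\QQ((x)))$ is an extension of $G_\QQ$ by the inertia group $I_z$. Choose $y\in Y(\Omega)$ above the tautological point of $X^\circ(\Omega)$ and specializing to $[z,1]$. With this base point, $\rho$ is given on $D_z$ by $\delta(y)=y\cdot\rho(\delta)$. If $\delta\in D_z$ lifts $\sigma\in G_\QQ$, specialization gives
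\begin{equation}\label{eq:spec}
\sigma[z,1]=[z,\rho(\delta)].
\end{equation}
We have $\rho(I_z)=\G_z$, so $\rho_\ell(D_z)$ normalizes $\G_z$. Put $f_\sigma=\rho_\ell(\delta)$, which is well defined modulo $\G_z$. The stalk of $V^k(\G)_\ell(k/2)$ at $z$ is $R_k^{\G_z}$, and $\sigma$ acts on it by $f_\sigma$. The maximal torus containing $\G_z$ is $\TT=(K_z\otimes\Ql)^\times/\Ql^\times$.

\begin{prop}\label{prop:CM}
\begin{enumerate}
\item Let $\pi\in\ZZ[b_z]$ have prime norm $p\nmid6\ell$. Let $\sigma\in G_{K_z}$ be a Frobenius element at $\wp=(\pi)$ lifting the local Artin symbol of $\pi$. Then $f_\sigma\in\pi^{-1}\G_z$.
\item For $\sigma\in G_\QQ$, we have $f_\sigma\in\TT$ if and only if $\sigma\in G_{K_z}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma\in G_{K_z}$ correspond to the id\`ele $s$, and let $\delta$ lift $\sigma$. By \eqref{eq:rec} and \eqref{eq:spec}, $[z,\rho(\delta)]=[z,s]$. This means that
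\begin{equation}\label{eq:gs}
\rho(\delta)=\gamma s\quad\text{in }G(\Af),\qquad\text{for some }\gamma\in K_z^\times/\QQ^\times.
\end{equation}
In particular $f_\sigma\in\TT$.

In (1), we may take for $s$ the id\`ele equal to $\pi$ at $\wp$ and to $1$ elsewhere. Then $f_\sigma=\gamma$. Away from $p$, the element $\pi$ is a unit of $\ZZ[b_z]$. At $p$ this order is maximal, and $\pi^{-1}s$ is a unit at both $\wp$ and $\bar\wp$. Hence $\pi^{-1}s\in\widehat O^\times$. By \eqref{eq:gs}, $\gamma\pi$ lies in $U\cap(K_z^\times/\QQ^\times)=\G_z$, which proves (1).

For (2), the $\sigma$ with $f_\sigma\in\TT$ form a subgroup containing $G_{K_z}$, so it suffices to show that this subgroup is not $G_\QQ$. If it were, then $\sigma\mapsto f_\sigma$ would be a homomorphism from $G_\QQ$ to the abelian group $\TT/\G_z$. The norm form of $\ZZ[b_z]$ represents infinitely many primes, so we can choose $\pi$ and $\sigma$ as in (1). The conjugate of $\sigma$ by complex conjugation satisfies the hypothesis of (1) for $\bar\pi$. Thus $\pi$ and $\bar\pi$ would agree in $\TT/\G_z$, and $(\pi/\bar\pi)^{N_z}$ would be rational. This is impossible, as $\wp\ne\bar\wp$.
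\end{proof}

\subsection{Contributions from elliptic points}\label{ss:elliptic}
Let $p\nmid\Delta$. By \S\ref{ss:reduction}, $\tau_k(z)=p^{k/2}\Tr(f_\sigma\mid R_k^{\G_z})$ for any Frobenius element $\sigma\in G_\QQ$ at $p$. We evaluate this with Lemma \ref{lem:PGL2}(2).

\smallskip
\emph{Case 1: $p$ is inert in $K_z$.} Then $f_\sigma\notin\TT$ by Proposition \ref{prop:CM}(2), so $\tau_k(z)=(-p)^{k/2}$.

\smallskip
\emph{Case 2: $p$ splits and $N_z>2$.} Any generator $\pi$ of a prime above $p$ lies in $\ZZ[b_z]$. By Proposition \ref{prop:CM}(1) we may take $f_\sigma=\pi^{-1}$. Its eigenvalue ratio is $\pi/\bar\pi=\pi^2/p$, up to inversion. This gives \eqref{eq:elliptic} with $\alpha_{z,p}=\pi$.

\smallskip
\emph{Case 3: $p$ splits and $N_z=2$.} Here $z$ is the point $t=1$, and $\tau_2(z)=p$ because $f_\sigma\in\TT$. Now pass to the curve over $\FF_p$. Let $\Phi$ be a Frobenius element of the decomposition group at $1$, and put $f=\rho_\ell(\Phi)$ and $\theta=\theta(f)$. The element $f$ normalizes the image of inertia, which has order $2$. Since $\tau_2(z)=p$, Lemma \ref{lem:PGL2}(2) shows first that $f$ lies in the torus containing this image, and then that
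\[
\tau_k(z)=p^{k/2}\sum_{|i|\le k/4}\theta^{2i}.
\]
Inertia acts by its quadratic character on the two nonzero weight lines of $R_2$ and on $\cL$, and trivially on the zero weight line. So the stalk of $\iota_*\cF_\G$ at $1$ comes from the two nonzero weight lines. The eigenvalues of $\Phi$ on it are $\varepsilon p\theta$ and $\varepsilon p\theta^{-1}$, where $\varepsilon=\pm1$ is the action of $\Phi$ on $\cL$. By \eqref{eq:FG} at $t=1$, they are the roots of
\begin{equation}\label{eq:quad}
T^2-\tau_2(0)H_p(HD(\G);1)\,T+p^2.
\end{equation}
If $\alpha_{z,p}^2$ is either root, then $(\alpha_{z,p}^2/p)^2=\theta^{\pm2}$, and \eqref{eq:elliptic} follows.

\subsection{Contributions from cusps}\label{ss:cusps}
The value at a cusp is well known (see Scholl \cite{Scholl}); here is the argument in our setting. Work over $\FF_p$. A generator of tame inertia has image $u=\SM1101$ under $\rho_\ell$, in a suitable basis $v_1,v_2$. The image $f$ of a geometric Frobenius satisfies $f^{-1}uf=u^p$, so $f=\SM1*0p$ in $\PGL_2$. The invariants of $u$ in $R_k$ are spanned by $v_1^k$, on which $R_k(f)$ acts by $p^{-k/2}$. By \eqref{eq:Vk}, the cusp contributes $1$.

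\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) has just been proved. By \eqref{eq:generic}, \S\ref{ss:elliptic} and \eqref{eq:quad}, parts (1) and (3) hold with $\tau_2(0)$ in place of $c_\G(p)$. If $\G\ne(2,4,6)$, then $t=0$ is a cusp and $\tau_2(0)=1$. If $\G=(2,4,6)$, then $t=0$ is the elliptic point of order $6$, with field $\QQ(\sqrt{-3})$. Cases 1 and 2 of \S\ref{ss:elliptic} with $k=2$ give $\tau_2(0)=\leg{-3}p$. So $\tau_2(0)=c_\G(p)$ for all five groups.
\end{proof}

\section{Further consequences}\label{S:further}

Proposition \ref{prop:key} also applies in rank two, and this gives the formulas for $\G_1(3)$ and $\G_1(4)$.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $\cF$ be the sheaf on $X^\circ_{\FF_p}$ formed by the $H^1$ of the curves \eqref{eq:Et}. Then $V^k(\G)_\ell=\iota_*\Sym^k\cF$ and $\det\cF=\Ql(-1)$. The fibers at $t=0,1,\infty$ have Kodaira types $\mathrm I_3,\mathrm I_1,\mathrm{IV}^*$ for $L=3$ and $\mathrm I_4,\mathrm I_1,\mathrm I_1^*$ for $L=4$. Hence $\cF$ has type $HD(\G)$.

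At a nodal fiber, Frobenius acts on the line of inertia invariants of $\cF$ by $1$ or $-1$, according as the node is split or not. The stalk of $V^k(\G)_\ell$ is the $k$th power of this line. The fiber at $0$ is $y^2+xy=x^3$, which is split. After completing the square, the fiber at $1$ is
\[
y^2=4(x+\tfrac19)^2(x+\tfrac1{36})\quad(L=3),\qquad y^2=4(x+\tfrac18)^2(x+\tfrac1{16})\quad(L=4),
\]
with tangent slopes $\pm\sqrt{-1/L}$ at the node. This gives $\tau_k(0)$ and $\tau_k(1)$. Proposition \ref{prop:key} now applies with $c=1$, so $\tau_1(t)=H_p(HD(\G);t)$. The formula for $\tau_k(t)$ is the usual expression for the trace of $\Sym^k$ in terms of the trace and the determinant.

For $L=4$, the family at $\infty$ is a ramified quadratic twist of one with a nodal fiber. So the stalk is zero for odd $k$, and the trace is $1$ for even $k$.

For $L=3$, let $v_1,v_2$ be eigenvectors of inertia at $\infty$, with eigenvalues $\zeta_3^{\pm1}$. The stalk is spanned by the $v_1^{k-i}v_2^i$ with $2i\equiv k\pmod3$. If $p\equiv-1\pmod3$, a Frobenius element exchanges the two eigenlines and multiplies $v_1v_2$ by $-p$, which gives the stated values. If $p\equiv1\pmod3$, it preserves them. The totally ramified substitution $t=27/s^3$ turns $E_t$ into $y^2+sxy+y=x^3$. The fiber at $s=0$ is the smooth curve $y^2+y=x^3$, which has $p+1+J(\chi,\chi)+J(\bar\chi,\bar\chi)$ points. So some Frobenius element has eigenvalues $-J(\chi,\chi)$ and $-p/J(\chi,\chi)$, and the formula for $\tau_k(\infty)$ follows.

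Finally, the pullback of $\cF$ by $t\mapsto1-t$ has the same type, and its eigenvalue at $0$ is $\leg{-L}$. By Proposition \ref{prop:key}, $\tau_1(1-t)=\leg{-L}\tau_1(t)$. If $k$ is odd and $p\equiv-1\pmod L$, it follows that $\tau_k(1-t)=-\tau_k(t)$ for all $t\in\FF_p$. As $\tau_k(\infty)=0$ in this case, the sum \eqref{eq:ES} vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlgren} S. Ahlgren, \emph{The points of a certain fivefold over finite fields and the twelfth power of the eta function}, Finite Fields Appl. \textbf{8} (2002), 18--33.

\bibitem{AO} S. Ahlgren and K. Ono, \emph{Modularity of a certain Calabi--Yau threefold}, Monatsh. Math. \textbf{129} (2000), 177--190.

\bibitem{Beukers} F. Beukers, \emph{Fields of definition of finite hypergeometric functions}, 2017 MATRIX Annals, Springer, 2019; arXiv:1805.02863.

\bibitem{BCM} F. Beukers, H. Cohen and A. Mellit, \emph{Finite hypergeometric functions}, Pure Appl. Math. Q. \textbf{11} (2015), 559--589.

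\bibitem{Deligne-mf} P. Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp. 355, Lecture Notes in Math. 179, Springer, 1971.

\bibitem{Deligne-Sh} P. Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, exp. 389, Lecture Notes in Math. 244, Springer, 1971.

\bibitem{Elkies} N. D. Elkies, \emph{Shimura curve computations}, Algorithmic Number Theory (ANTS-III), Lecture Notes in Comput. Sci. 1423, Springer, 1998, 1--47.

\bibitem{FOP} S. Frechette, K. Ono and M. Papanikolas, \emph{Gaussian hypergeometric functions and traces of Hecke operators}, Int. Math. Res. Not. 2004, no. 60, 3233--3262.

\bibitem{Fuselier} J. G. Fuselier, \emph{Hypergeometric functions over $\FF_p$ and relations to elliptic curves and modular forms}, Proc. Amer. Math. Soc. \textbf{138} (2010), 109--123.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

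\bibitem{HLLT} J. W. Hoffman, W.-C. W. Li, L. Long and F.-T. Tu, \emph{Traces of Hecke operators via hypergeometric character sums}, arXiv:2408.02918.

\bibitem{HT1} J. W. Hoffman and F.-T. Tu, \emph{Transformations of hypergeometric motives}, arXiv:2003.05031.

\bibitem{HT2} J. W. Hoffman and F.-T. Tu, \emph{QM abelian varieties, hypergeometric character sums and modular forms}, arXiv:2408.06562.

\bibitem{Ihara} Y. Ihara, \emph{Hecke polynomials as congruence $\zeta$ functions in elliptic modular case}, Ann. of Math. \textbf{85} (1967), 267--295.

\bibitem{Katz-SE} N. M. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79}, 1980.

\bibitem{Katz-GKM} N. M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Stud. 116, Princeton, 1988.

\bibitem{Katz-ESDE} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. 124, Princeton, 1990.

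\bibitem{Katz-RLS} N. M. Katz, \emph{Rigid Local Systems}, Ann. of Math. Stud. 139, Princeton, 1996.

\bibitem{Lennon} C. Lennon, \emph{Trace formulas for Hecke operators, Gaussian hypergeometric functions, and the modularity of a threefold}, J. Number Theory \textbf{131} (2011), 2320--2351.

\bibitem{Milne} J. S. Milne, \emph{Introduction to Shimura varieties}, Harmonic Analysis, the Trace Formula, and Shimura Varieties, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 265--378.

\bibitem{Ohta} M. Ohta, \emph{On $\ell$-adic representations attached to automorphic forms}, Japan. J. Math. \textbf{8} (1982), 1--47.

\bibitem{Scholl} A. J. Scholl, \emph{The $\ell$-adic representations attached to a certain noncongruence subgroup}, J. Reine Angew. Math. \textbf{392} (1988), 1--15.

\bibitem{Shimura} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton, 1971.

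\end{thebibliography}

\end{document}
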